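\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Two-valued solutions of active scalar equations]{A short construction of two-valued solutions to active scalar equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Shvydkoy's theorem that active scalar equations with an even symbol have bounded weak solutions with $|\theta|=1$ on a time interval and $\theta=0$ outside it. The scalar is obtained as an orthogonal series of cosine wave packets, which travel with the velocity of the phase $\theta=1$. No $T4$-configurations, lamination hulls or Baire category arguments are used. The symbol only has to be continuous and nonzero on some open set.
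\end{abstract}

\maketitle

\section{Introduction}

This note concerns the active scalar system
\begin{equation}\label{ase}
\theta_t+u\cdot\nabla\theta=0,\qquad \diver u=0,\qquad u=T[\theta]
\end{equation}
on $\T^n=\R^n/2\pi\Z^n$, where $\theta$ and $u$ have zero spatial mean. The operator $T$ is given by $\widehat{T[\theta]}(\xi)=m(\xi)\hat\theta(\xi)$. Its symbol $m:\R^n\setminus\{0\}\to\R^n$ is assumed throughout to satisfy $m(\xi)\cdot\xi=0$ a.e., and it may be unbounded.

A weak solution is a pair $(\theta,u)\in L^2_{loc}(\R\times\T^n)$ such that
\begin{equation}\label{weak}
\int_{\R\times\T^n}\theta\,(\phi_t+u\cdot\nabla\phi)\,dx\,dt=0
\qquad\text{for all }\phi\in C_0^\infty(\R\times\T^n),
\end{equation}
and such that, for a.e.\ $t$, both functions have zero mean, $T[\theta]$ is a distribution, and the last two equations of \eqref{ase} hold in the sense of distributions.

De Lellis and Sz\'ekelyhidi \cite{ds1} constructed bounded Euler flows with compact support in time by convex integration. C\'ordoba, Faraco and Gancedo \cite{cfg} did the same for the 2D porous media equation, and Shvydkoy \cite{shv} extended their result to general even symbols. His proof builds an open set of states out of $T4$-configurations, runs an inner iteration around each configuration, and ends with a Baire category argument. For the porous media equation, Sz\'ekelyhidi \cite{sz} replaced the $T4$-configurations by an explicit hull. When the velocity is to be bounded, this hull is described by five inequalities and is analyzed case by case, using the particular form of Darcy's law. Isett and Vicol \cite{iv} constructed H\"older continuous solutions for a large class of symbols; see \cite{zhao,gis} for later work. Continuous solutions of zero mean cannot satisfy $|\theta|=1$, so they do not give the theorem below.

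Following \cite{shv}, call $\xi\in\Sph^{n-1}$ \emph{regular} if the restriction of $m$ to the sphere is a $C^1$ immersion near $\xi$. Fix $\tau>0$ and put $\Omega=(0,\tau)\times\T^n$.

\begin{theorem}[Shvydkoy \cite{shv}]\label{t:main}
Assume that
\begin{itemize}
\item[(i)] $m$ is even and $0$-homogeneous;
\item[(ii)] the values of $m$ at regular points span $\R^n$.
\end{itemize}
Then \eqref{ase} has a weak solution such that
\begin{enumerate}
\item $\theta,u\in L^\infty(\R\times\T^n)$;
\item $\theta=0$ and $u=0$ for $t\notin(0,\tau)$;
\item $|\theta|=1$ a.e.\ in $\Omega$.
\end{enumerate}
\end{theorem}

We prove the following stronger statement.

\begin{theorem}\label{t:cone}
Assume {\rm(i)}, and let $W\subset\Sph^{n-1}$ be a relatively open set on which $m$ is continuous and not identically zero. Then \eqref{ase} has a weak solution with properties {\rm(1)--(3)} such that, for a.e.\ $t$,
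$$
\supp\widehat{\theta(t,\cdot)}\cup\supp\widehat{u(t,\cdot)}\subset\R\cdot W.
$$
\end{theorem}

Under (ii) there is a regular point at which $m\neq0$, and any small neighborhood of it can serve as $W$. Thus Theorem~\ref{t:cone} implies Theorem~\ref{t:main}. It also implies \cite[Theorem 1.2]{shv}, which confines the frequencies to two narrow cones.

The idea is to take as the second unknown the velocity $v$ of the phase $\theta=1$, that is, to solve
$$
\theta_t+\diver\big((1+\theta)v\big)=0 .
$$
For suitable values $m_0,\dots,m_d$ of the symbol we write
$$
v-u=\sum_j g_jm_j,\qquad 1-\theta=\sum_j g_j,
$$
and require only that $1+\theta>0$ and $g_j>0$. These inequalities bound both $\theta$ and $v-u$. A wave that travels with velocity $v$, in the frequency direction belonging to $m_j$, leaves $v$ and all $g_i$ with $i\ne j$ almost unchanged. So there is always room for such a wave with amplitude $\frac14(1+\theta)g_j$. The successive waves are orthogonal and their sums are bounded, so their amplitudes tend to zero in $L^2$. In the limit $(1+\theta)g_j=0$ for every $j$, which gives $\theta^2=1$ and $(1+\theta)v=(1+\theta)u$.

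Several ingredients come from earlier work. Subsolutions, waves generated by potentials, and direct iteration with a gain in $L^2$ are as in \cite{ds1}. Truncating the Fourier series of the amplitude, so as to stay in a cone where $m$ is well behaved, is taken from \cite{shv}. Wave directions that preserve the mean velocity of one phase occur in one case of the computation of the bounded hull in \cite[Section 2]{sz}, which is the closest precedent for our argument. Waves carried by a locally frozen velocity are used in \cite{ds2}. Treating one frequency direction at a time goes back to Nash \cite{nash}, and is done for active scalars in \cite{iv}. Our contribution is the observation that in the variables $(\theta,v)$ this single kind of wave suffices and the only constraints are linear inequalities. The proof relies on no result from these papers.

\begin{example}
The porous media symbols in two and three dimensions, and the unbounded magnetostrophic symbol considered in \cite{shv}, are nonzero, even, $0$-homogeneous rational functions. Theorem~\ref{t:cone} applies to every such symbol.
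\end{example}

\begin{example}
Let $n=2$, $m(\xi)=(-\xi_2/\xi_1,1)$ for $\xi_1\ne0$, and $m(\xi)=0$ otherwise. Then (i) and (ii) hold, but the values at regular points lie on one line. Hence no segment joining two of these values is transversal to the range of $m$, as is required in Section 3 of the 2010 arXiv version of \cite{shv}. We work inside the affine hull of the range, so this case needs no separate treatment.
\end{example}

\section{Wave packets}

Shrinking $W$ around a point where $m\neq0$, we may assume that $m$ is bounded on $W$. Let
$$
\Gamma=\{s\xi:\ s\in\R\setminus\{0\},\ \xi\in W\}.
$$
On this open symmetric cone $m$ is bounded and continuous, and therefore $m(\xi)\cdot\xi=0$ at every point of $\Gamma$.

Call a real function $f\in C_0^\infty(\Omega)$, extended by zero to $\R\times\T^n$, \emph{admissible} if its spectrum
$$
\{\xi\in\Z^n:\ \hat f(t,\xi)\neq0\text{ for some }t\}
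$$
is a finite subset of $\Gamma$. For an even function $\mu:\Gamma\to\R$, we write $\mu(D)$ for the spatial Fourier multiplier with symbol $\mu$.

\begin{lemma}\label{l:wave}
Let $a\in C_0^\infty(\Omega)$ be real, let $k\in\Gamma\cap\Z^n$, and let $c,e\in\R^n$ with $e\cdot k\neq0$. Put $\varphi=k\cdot(x-ct)$. For every large integer $\lambda$ there are an admissible $\sigma$ and a real $r\in C_0^\infty(\Omega)$ such that
\begin{enumerate}
\item $\sigma_t+\diver(\sigma c+re)=0$;
\item the spectrum of $\sigma$ lies within distance $\sqrt\lambda$ of $\{\lambda k,-\lambda k\}$;
\item as $\lambda\to\infty$, uniformly on $\R\times\T^n$,
$$
r\to0,\qquad \sigma-a\cos\lambda\varphi\to0,\qquad \mu(D)\sigma-\mu(k)\sigma\to0
$$
for each continuous, even, $0$-homogeneous $\mu:\Gamma\to\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_\lambda=\sum_{|\eta|\le\sqrt\lambda}\hat a(t,\eta)e^{i\eta\cdot x}$. This function is real, belongs to $C_0^\infty(\Omega)$, and tends to $a$ in $C^1$. Set
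$$
\psi=\frac{a_\lambda\sin\lambda\varphi}{\lambda\,e\cdot k},\qquad
\sigma=e\cdot\nabla\psi,\qquad
r=-(\partial_t+c\cdot\nabla)\psi .
$$
Then (1) holds because derivatives commute. Since $(\partial_t+c\cdot\nabla)\varphi=0$, we have $r=O(1/\lambda)$. Also $\sigma=a_\lambda\cos\lambda\varphi+O(1/\lambda)$. This gives the first two limits in (3). Next,
$$
\sigma=\re\sum_{|\eta|\le\sqrt\lambda}\frac{e\cdot(k+\eta/\lambda)}{e\cdot k}\,\hat a(t,\eta)\,e^{i\eta\cdot x+i\lambda\varphi}.
$$
This proves (2), and shows that $\sigma$ is admissible for large $\lambda$, because $\Gamma$ is an open symmetric cone. As $\mu$ is real and even, $\mu(D)$ commutes with $\re$, and it multiplies the term with index $\eta$ by $\mu(\lambda k+\eta)=\mu(k+\eta/\lambda)$. Hence
$$
|\mu(D)\sigma-\mu(k)\sigma|\le C\sup_{|\zeta|\le\lambda^{-1/2}}|\mu(k+\zeta)-\mu(k)|\ \sup_t\sum_{\eta\in\Z^n}|\hat a(t,\eta)|\to0. \qedhere
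$$
\end{proof}

\section{Geometric setup}

Let $H\subset\R^n$ be the affine hull of $m(\Gamma)$, let $V=H-H$ be the parallel linear space, and let $d=\dim V$. The symbol is not constant on $\Gamma$, since a nonzero vector cannot be orthogonal to an open set. So $d\ge1$, and we fix $e\in V\setminus\{0\}$.

Choose $k_0,\dots,k_d\in\Gamma$ for which the points $m_j=m(k_j)$ form an affine basis of $H$. By continuity of $m$, this property survives small changes of the $k_j$. We may therefore take them rational with $e\cdot k_j\neq0$, and then, by homogeneity, in $\Z^n$.

Let $\ell_0,\dots,\ell_d:H\to\R$ be the barycentric coordinates for this basis. They are affine functions, and
$$
\sum_j\ell_j(z)=1,\qquad \sum_j\ell_j(z)\,m_j=z,\qquad \ell_i(m_j)=\delta_{ij}.
$$
Let $T_j$ be the multiplier with symbol $\ell_j\circ m$, which is bounded, continuous, even and $0$-homogeneous on $\Gamma$. On functions with frequencies in $\Gamma$ we have $\sum_jT_j\theta=\theta$ and $\sum_j(T_j\theta)\,m_j=T[\theta]$. Thus, for such a function $\theta$ and an $H$-valued function $v$, the \emph{gaps}
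$$
g_j=\ell_j(v)-T_j\theta,\qquad j=0,\dots,d,
$$
satisfy
\begin{equation}\label{gaps}
\sum_jg_j=1-\theta,\qquad \sum_jg_jm_j=v-T[\theta].
\end{equation}

Put $\bar v=(m_0+\dots+m_d)/(d+1)$. A \emph{subsolution} is a pair $(\theta,v)$, where $\theta$ is admissible and $v:\R\times\T^n\to H$ is smooth and equal to $\bar v$ outside $\Omega$, such that
\begin{gather}
\theta_t+\diver\big((1+\theta)v\big)=0,\label{cont}\\
1+\theta>0,\qquad g_0>0,\ \dots,\ g_d>0\label{pos}
\end{gather}
on $\R\times\T^n$. The pair $(0,\bar v)$ is a subsolution, with all gaps equal to $1/(d+1)$. By \eqref{gaps} and \eqref{pos}, every subsolution satisfies
\begin{equation}\label{bounds}
|\theta|<1,\qquad 0<g_j<2,\qquad |v-T[\theta]|\le2\max_j|m_j|.
\end{equation}

\section{Perturbation of subsolutions}

From now on $\|\cdot\|$ denotes the norm of $L^2(\Omega)$.

\begin{lemma}\label{l:step}
Let $(\theta,v)$ be a subsolution, let $j\in\{0,\dots,d\}$, and let $\e,R>0$. Then there is a subsolution $(\theta+\sigma,v')$ such that
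\begin{enumerate}
\item the spectrum of $\sigma$ lies in $\{|\xi|>R\}$;
\item $|v'-v|\le\e$ everywhere;
\item $\|\sigma\|\ge\frac18\|(1+\theta)g_j\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions in \eqref{pos} are continuous, and constant outside the compact set $\overline\Omega$. So they have a common lower bound $\kappa>0$. Let $L$ be a Lipschitz constant for all the $\ell_i$. Decreasing $\e$, we may assume that $L\e<\kappa/2$. Put $b=\frac14(1+\theta)g_j$. By \eqref{bounds},
\begin{equation}\label{b}
0<b\le\tfrac12\min\{1+\theta,\ g_j\}.
\end{equation}

Divide $\Omega$, up to a null set, into finitely many disjoint open boxes $Q_p$, so small that $|v-c_p|\le\e/4$ on $Q_p$ for some constants $c_p\in H$. Multiplying $b$ by cutoff functions, we obtain $a_p\in C_0^\infty(Q_p)$ with
$$
0\le a_p\le b,\qquad \sum_p\|a_p\|^2>\tfrac12\|b\|^2 .
$$
Apply Lemma~\ref{l:wave} to $a_p,k_j,c_p,e$, with the same $\lambda$ for all $p$. Call the resulting functions $\varphi_p,\sigma_p,r_p$, and put
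$$
\sigma=\sum_p\sigma_p,\qquad s=\sum_pa_p\cos\lambda\varphi_p .
$$
Then (1) holds for large $\lambda$. Below, $o(1)$ denotes a term that tends to zero uniformly as $\lambda\to\infty$. Since the $a_p$ have disjoint supports and $\ell_i(m(k_j))=\delta_{ij}$, we have
\begin{equation}\label{approx}
|s|\le b,\qquad \sigma=s+o(1),\qquad T_i\sigma=\delta_{ij}s+o(1).
\end{equation}
By \eqref{b} and $1+\theta\ge\kappa$, it follows that for large $\lambda$
\begin{equation}\label{den}
1+\theta+\sigma\ge\tfrac14(1+\theta)>0 .
\end{equation}

Define
\begin{equation}\label{newv}
v'=v+\frac{\sum_p\big(\sigma_p(c_p-v)+r_pe\big)}{1+\theta+\sigma}.
\end{equation}
The numerator takes values in $V$ and vanishes outside $\Omega$. So $v'$ is smooth, $H$-valued, and equal to $\bar v$ outside $\Omega$. Moreover,
$$
(1+\theta+\sigma)v'=(1+\theta)v+\sum_p(\sigma_pc_p+r_pe),
$$
so $(\theta+\sigma,v')$ satisfies \eqref{cont} by Lemma~\ref{l:wave}(1).

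The numerator in \eqref{newv} equals $\sum_pa_p\cos(\lambda\varphi_p)(c_p-v)+o(1)$. Its length is therefore at most $\e b/4+o(1)$, which by \eqref{b} is at most $\e(1+\theta)/4$ for large $\lambda$. Together with \eqref{den} this gives (2). By (2), \eqref{approx} and \eqref{b}, the new gaps satisfy
\begin{align*}
g_i'&=g_i+\ell_i(v')-\ell_i(v)-T_i\sigma\\
&\ge g_i-L\e-\delta_{ij}b+o(1)\ \ge\ \kappa/2-L\e+o(1).
\end{align*}
They are positive for large $\lambda$, so $(\theta+\sigma,v')$ is a subsolution.

Finally, $s^2=\frac12\sum_pa_p^2(1+\cos2\lambda\varphi_p)$, and the Riemann--Lebesgue lemma gives
$$
\lim_{\lambda\to\infty}\|\sigma\|^2=\tfrac12\sum_p\|a_p\|^2>\tfrac14\|b\|^2 .
$$
Hence (3) holds for large $\lambda$.
\end{proof}

\section{Conclusion of the proof}

Start with $(\theta_0,v_0)=(0,\bar v)$. Given a subsolution $(\theta_\nu,v_\nu)$ with gaps $g_{j,\nu}$, apply Lemma~\ref{l:step} with $j\equiv\nu\pmod{d+1}$, with $\e=2^{-\nu}$, and with $R$ larger than the length of every frequency used so far. Call the new subsolution $(\theta_{\nu+1},v_{\nu+1})$, where $\theta_{\nu+1}=\theta_\nu+\sigma_\nu$.

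The $\sigma_\nu$ have disjoint spectra, so they are orthogonal, and by \eqref{bounds}
$$
\sum_{\nu<N}\|\sigma_\nu\|^2=\|\theta_N\|^2\le|\Omega|\qquad\text{for all }N.
$$
Thus $\|\sigma_\nu\|\to0$, and $\theta_\nu$ converges in $L^2(\R\times\T^n)$ to a function $\theta$ that vanishes outside $\Omega$. The $v_\nu$ converge uniformly to a bounded $H$-valued function $v$, equal to $\bar v$ outside $\Omega$.

For a.e.\ $t$ the frequencies of $\theta(t,\cdot)$ lie in $\Gamma$, where the symbols of $T$ and $T_j$ are bounded. By Plancherel's theorem,
$$
T[\theta_\nu]\to u:=T[\theta],\qquad g_{j,\nu}\to g_j:=\ell_j(v)-T_j\theta\qquad\text{in }L^2(\Omega).
$$
The field $u$ vanishes outside $\Omega$ and has its frequencies in $\Gamma$. It is divergence-free because $m(\xi)\cdot\xi=0$ on $\Gamma$. Both $\theta$ and $u$ have zero mean because $0\notin\Gamma$, and both are bounded by \eqref{bounds}.

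Fix $j$ and let $\nu\to\infty$ along $\nu\equiv j\pmod{d+1}$. The factors $1+\theta_\nu$ and $g_{j,\nu}$ are uniformly bounded and converge in $L^2(\Omega)$, so Lemma~\ref{l:step}(3) gives
$$
\|(1+\theta)g_j\|=\lim\|(1+\theta_\nu)g_{j,\nu}\|\le8\lim\|\sigma_\nu\|=0 .
$$
Multiplying the two identities \eqref{gaps} by $1+\theta$, we conclude that
$$
1-\theta^2=0,\qquad (1+\theta)v=(1+\theta)u\qquad\text{a.e.\ in }\Omega .
$$
In particular $|\theta|=1$ a.e.\ in $\Omega$.

It remains to check \eqref{weak}. Equation \eqref{cont} passes to the limit in the sense of distributions on $\R\times\T^n$. On this whole domain
$$
(1+\theta)v=\theta u+u+\mathbf 1_{\R\setminus(0,\tau)}(t)\,\bar v ,
$$
and the last two terms have zero spatial divergence. Hence $\theta_t+\diver(\theta u)=0$, which is \eqref{weak}. This proves Theorem~\ref{t:cone}, and with it Theorem~\ref{t:main}.\qed

\end{document}
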